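\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Canonical Ramsey in three dimensions: all pairs of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang, Ge, Shu, Xu, Xu and Yang proved that every finite coloring of $\E^4$ contains a monochromatic or a rainbow congruent copy of any given triangle. Their argument needs the same triangle in both roles. For two arbitrary triangles, the known results use a dimension that depends on the pair.
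\begin{enumerate}
\item We prove that for any two triangles $\cS$ and $\cT$, every coloring of $\E^3$, with finitely or infinitely many colors, contains a monochromatic copy of $\cS$ or a rainbow copy of $\cT$. The dimension is best possible.
\item The proof reduces the problem to measurable colorings by the vertices of a tree. We handle these by a degree argument on surfaces close to a sphere.
\end{enumerate}
\end{abstract}

\section{Introduction}
\subsection{Background}
Throughout, a \emph{triangle} is a set of three non-collinear points, and a \emph{copy} is a congruent copy. An early theorem of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS} states that every $2$-coloring of $\E^3$ contains a monochromatic copy of every triangle. With many colors this fails, and one asks whether \emph{rainbow} copies, whose points have distinct colors, must appear instead. Following Mao, Ozeki and Wang~\cite{MOW}, we write
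\[
\E^n\overset{r}{\rightarrow}(\cS;\cT)_{\mathrm{GR}}
\]
if no $r$-coloring of $\E^n$ avoids both monochromatic copies of $\cS$ and rainbow copies of $\cT$. The canonical problem is to find an $n$ that works for all $r$.

\subsection{Known results and the problem of two triangles}
Most work in small dimensions concerns the case $\cS=\cT$. Here $n=3$ suffices for right triangles, by Cheng and Xu~\cite{CX}, and for acute triangles, by Geh\'er, Sagdeev and T\'oth~\cite{GST}. Fang, Ge, Shu, Xu, Xu and Yang~\cite{Fang} proved that $n=4$ suffices for every triangle and raised the problem of reaching $n=3$. Rauch-M\"uller and Sagdeev~\cite{RS} found $36$ triangles for which the plane is enough.

General pairs have been treated in high dimension. Ge, Shu, Xu and Yu~\cite{GSXY} showed that a suitable $n$ exists for any two simplices, and Sagdeev~\cite{Sag} extended this to any two Ramsey sets. In both results $n$ depends on the configurations. This leaves the following question.

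\begin{ques}
Is there one dimension that works for all pairs of triangles and all numbers of colors? If so, what is the least one?
\end{ques}

\subsection{Our contributions}
The answer is three.

\begin{theorem}\label{thm:main}
Let $\cS$ and $\cT$ be any two triangles. Every coloring of $\E^3$, with an arbitrary set of colors, contains a monochromatic copy of $\cS$ or a rainbow copy of $\cT$. In particular, for every positive integer $r$,
\[
\E^3\overset{r}{\rightarrow}(\cS;\cT)_{\mathrm{GR}}.
\]
\end{theorem}

Equivalently, \emph{every coloring of $\E^3$ contains monochromatic copies of all triangles or rainbow copies of all triangles}. The special case $\cS=\cT$ lowers the dimension in the triangle theorem of~\cite{Fang}.

The plane does not suffice for any pair of shapes, once the sizes are far enough apart. Indeed, let $w$ be the smallest altitude of $\cS$ and suppose that $\operatorname{diam}\cT\le w$. Color $(x,y)$ by $\lfloor x/w\rfloor \bmod r$, where $(r-1)w>\operatorname{diam}\cS$. A copy of $\cT$ meets at most two strips. A copy of $\cS$ neither fits in one strip nor meets two strips of the same color.

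The proofs in~\cite{Fang,GST} propagate colors by applying both prohibitions to the same three points. For unrelated triangles this is not possible, so we first extract a global structure from the absence of rainbow copies.

\begin{defn}[Tree coloring]\label{def:tree}
A \emph{tree coloring with step $d$} is a map $h$ from $\E^3$ to the vertex set of a tree, possibly with infinite degrees, such that:
\begin{enumerate}
\item[(i)] points at distance $d$ receive equal or adjacent vertices;
\item[(ii)] the classes $A_v=h^{-1}(v)$ are Lebesgue measurable, and countably many of them cover almost all of $\E^3$;
\item[(iii)] if finitely many classes cover almost all of an open set, then they cover all of it.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:tree}
Let $\cS,\cT$ be triangles and let $d$ be a side length of $\cT$. If some coloring of $\E^3$ has no monochromatic copy of $\cS$ and no rainbow copy of $\cT$, then some tree coloring with step $d$ has no monochromatic copy of $\cS$.
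\end{theorem}

Our passage to measurable colorings builds on the method of OpenAI~\cite{OAI} for unit distances in the plane, and on its adaptation to $\E^3$ by Koshelev, Kupavskii and Voronov~\cite{KKV}; see Davies~\cite{Dav} for higher dimensions. We extend it from pairs of points to triangles. The tree then comes from the five-point configuration of~\cite{Fang}.

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:tree}, which is proved in Section~\ref{sec:tree}. The two sections have separate notation.

\section{Triangles: Proof of Theorem~\ref{thm:main}}\label{sec:main}
By Theorem~\ref{thm:tree} and scaling, it is enough to derive a contradiction from a tree coloring $h$ with step $1$ that has no monochromatic copy of $\cS$. Fix such an $h$.

\subsection{Notation and auxiliary results}
Let $a\le b\le c$ be the side lengths of $\cS$, and put
\[
\kappa=\tfrac12(a^2+c^2-b^2),\qquad\text{so that}\quad 0<\kappa\le c^2/2.
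\]
An \emph{apex} of a segment of length $b$ is a point that completes it to a copy of $\cS$. Let $t$ and $H>0$ be the displacements of an apex from the midpoint, along the segment and perpendicular to it. The formula for a median gives $t^2+H^2=b^2/4+\kappa$.

Points at distance $1$ are \emph{unit neighbors}, and a \emph{unit path} is a path whose steps have length $1$. We write $N[v]$ for the set consisting of a vertex $v$ of the tree and its neighbors.

\begin{prop}\label{prop:spread}
Let $X$ be monochromatic. Suppose that every point of $Y$ has a unit neighbor in $X$ and is an apex of a segment with ends in $X$. If any two points of $Y$ are joined by a unit path in $Y$, then $Y$ is monochromatic.
\end{prop}
\begin{proof}
If $X$ has color $v$, then all colors on $Y$ lie in $N[v]\setminus\{v\}$. No two of these are adjacent, so unit neighbors in $Y$ have the same color.
\end{proof}

The next proposition deals with triangles that are small compared with the step.

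\begin{prop}\label{prop:small}\
\begin{enumerate}
\item[\textup{(1)}] If $b\le1$, then any two points at distance at most $1$ have equal or adjacent colors.
\item[\textup{(2)}] If $c<2$, then no sphere of radius $\rho>\frac12\max\{b,1\}$ is monochromatic apart from at most two points.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If two points violate the conclusion, their common unit neighbors form a monochromatic circle of radius at least $\sqrt3/2$. Let $C$ be any monochromatic circle of radius $\rho\ge\sqrt3/2$, take its axis to be vertical, and put $m=\sqrt{\rho^2-b^2/4}>1/2$. Every point whose distance from the axis and height above $C$ are
\[
\sigma_\rho(\theta)=\Bigl(\sqrt{t^2+(m+H\cos\theta)^2},\ H\sin\theta\Bigr)
\]
is an apex of a chord of $C$. Let $Y$ be the surface formed by these points for $0<\theta<\pi/2$. It is a smooth graph over a horizontal annulus, and its points are more than $1/2$ from the axis. Each $y\in Y$ is within $a\le1$ of one point of $C$ and farther than $1$ from another, so it has a unit neighbor on $C$.

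A point $y\in Y$ has two unit neighbors $y_+,y_-$ on its horizontal circle in $Y$. The unit spheres about $y_+$ and $y_-$ meet in a circle with vertical tangent at $y$, which therefore crosses $Y$ transversally. Hence, for $z\in Y$ near $y$, the points $y_+$ and $z_-$ have a common unit neighbor in $Y$. Nearby points of $Y$, and thus all points of $Y$, are joined by unit paths in $Y$. By Proposition~\ref{prop:spread}, $Y$ is monochromatic.

The horizontal circles of $Y$ have squared radius greater than $\rho^2+\kappa$ when $\theta$ is small. By iterating, we may assume that $\rho$ is arbitrarily large. Then $\sigma_\rho(\theta)-(\rho,0)$ is uniformly close to $H(\cos\theta,\sin\theta)$. Let $C'\subseteq Y$ be the circle with $\theta=\pi/12$. In the same coordinates, the apexes of its chords trace a curve close to the circle of radius $H$ about $H(\cos\frac{\pi}{12},\sin\frac{\pi}{12})$. The two limiting circles cross transversally at $\theta=5\pi/12$. So some apex of a chord of $C'$ lies in $Y$, which gives a monochromatic copy of $\cS$.

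(2) Consider such a sphere, and let $Y$ be the concentric sphere of radius $\rho'=\sqrt{\rho^2+\kappa}$. Since $\kappa<2$, we have $\rho'-\rho<1<\rho'+\rho$. Thus each point of $Y$ has a circle of unit neighbors on the first sphere.

Place $\cS$ on a chord of length $b$ of the first sphere, in the plane perpendicular to the radius through the midpoint of the chord. The apex then lies on $Y$, and by symmetry it can be any point of $Y$. Rotation about the line through the center and the apex moves both ends of the chord, so we can avoid the exceptional points. Nearby points of $Y$ have a common unit neighbor in $Y$, since $\rho'>1/2$. By Proposition~\ref{prop:spread}, $Y$ is monochromatic. Iterating gives arbitrarily large monochromatic spheres, and these contain copies of $\cS$.
\end{proof}

If $b\le1$, part (1) shows that $h$ is also a tree coloring with step $b/2$. After rescaling we may therefore assume from now on that
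\[
b>1.
\]

\subsection{Overview of the proof of Theorem~\ref{thm:main}}
We smooth the color classes at a small scale, and cut a closed surface into pieces where one color dominates and pieces where colors mix. Lemma~\ref{lem:surface} finds a copy of $\cS$ in a single piece. If one color dominates there, a small translate of the copy is monochromatic. If two adjacent colors mix, then in the limit the copy lies on their common boundary, which Lemma~\ref{lem:interface} forbids. The remaining points are those where non-adjacent colors mix. We show that the surface can avoid them, except inside balls that are too small to contain $\cS$ and are sealed off by monochromatic boundaries.

\subsection{Two geometric lemmas}
Neither lemma refers to $h$.

\begin{lemma}\label{lem:interface}
Let an open set $O\subseteq\E^3$ be colored with $+$ and $-$, with no monochromatic copy of $\cS$. Let $\Gamma$ be the set of points of $O$ in the closure of both color classes. Then $\Gamma$ contains no copy of $\cS$.
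\end{lemma}
\begin{proof}
View the copies of $\cS$ in $O$ as labeled triples $g=(x_1,x_2,x_3)$. They form an open subset of the group of rigid motions. A \emph{turn} rotates one vertex about the opposite side. The infinitesimal rotations about two sides generate all infinitesimal rotations about their common vertex, so the three sides generate the whole Lie algebra. By the Chow--Rashevskii theorem, the copies reachable from $g$ by turns within a given neighborhood of $g$ again form a neighborhood of $g$.

Call a segment \emph{full} if, for each of the two colors, it is a limit of segments of the same length with both ends of that color. This is a closed condition.

\begin{claim}\label{cl:full}
Every copy of $\cS$ in $\Gamma$ has at least two full sides.
\end{claim}
\begin{poc}
The six non-constant patterns in $\{+,-\}^3$ form a hexagon, in which adjacent patterns differ in one entry. Let $\Pi$ be the set of patterns that occur in every neighborhood of the given copy $g$. In some neighborhood no other pattern occurs. A turn changes at most one entry, so $\Pi$ is connected.

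Choose $y_1$ of color $+$ near $x_1$, and $y_2$ of color $-$ near $x_2$. There is a point $y_3$ near $x_3$ with $|y_i-y_3|=|x_i-x_3|$ for $i=1,2$. One of the segments $y_1y_3$, $y_2y_3$ is monochromatic. Complete it to a copy near $g$. The new vertex has the opposite color, so in both cases the pattern has the form $(+,-,*)$. Thus $\Pi$ meets the edge $(+,-,*)$ of the hexagon, and in the same way it meets all six edges. Being connected, $\Pi$ omits at most one pattern. It therefore contains two pairs of opposite patterns, and each pair gives a full side.
\end{poc}

Call a direction \emph{good at $x$} if it is tangent at $x$ to a circular arc $\alpha$, with $x$ an interior point, such that for each color there are motions arbitrarily close to the identity that carry $\alpha$ into that color class. Suppose that a copy in $O$ has a full side. Turning the third vertex slightly about this side traces such an arc, because $\cS$ is never monochromatic. So this arc lies in $\Gamma$, and the normal to the plane of the copy is good at the third vertex.

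Suppose that the set $\mathcal G$ of copies in $\Gamma$ is nonempty. Let $\mathcal G_i$ consist of those whose two sides at $x_i$ are full. By Claim~\ref{cl:full}, these three relatively closed sets cover $\mathcal G$. Hence some $\mathcal G_i$ contains a nonempty relatively open set $\mathcal V\subseteq\mathcal G$. For $g\in\mathcal V$ and $\{i,j,k\}=\{1,2,3\}$, we show that
\begin{equation}\label{eq:good}
\text{some good direction at $x_j$ is perpendicular to $x_jx_i$ but not to $x_jx_k$.}
\end{equation}
Turn $x_k$ slightly about the full side $x_ix_j$, to a new position $x_k'$. The new copy lies in $\mathcal G$, hence in $\mathcal V$, so $x_ix_k'$ is full. The normal to the new plane is the required direction.

The arc given by~\eqref{eq:good} crosses the sphere of radius $|x_j-x_k|$ about $x_k$ transversally. The crossing survives when we move the arc and the center slightly so that both have a prescribed color. Hence $x_jx_k$ is full as well. Thus $\mathcal V\subseteq\mathcal G_1\cap\mathcal G_2\cap\mathcal G_3$, and~\eqref{eq:good} holds for every ordering of the indices.

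Fix $g\in\mathcal V$. At each $x_j$ take an arc whose good direction is perpendicular to $x_jx_{j-1}$ but not to $x_jx_{j+1}$, with indices modulo $3$. Move the vertices independently along these arcs. The three side lengths have a nonsingular diagonal Jacobian at $g$. So any three sufficiently close arcs also carry a copy of $\cS$. We can choose them all of color $+$, a contradiction.
\end{proof}

Fix $R$ larger than the circumradius of $\cS$, and let $\Sigma$ be the sphere of radius $R$ about the origin. No copy of $\cS$ in $\Sigma$ is coplanar with the origin. By compactness the same is true in some shell
\[
Z=\{x:R\le|x|\le R'\},\qquad R'>R,
\]
which we also fix. The next lemma is related to Floyd's theorem~\cite{Floyd} that a continuous real function on the $2$-sphere is constant on some rotation of any three given points. We need the three points to lie in one connected piece, and we need surfaces of arbitrary genus.

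\begin{lemma}\label{lem:surface}
Let $M\subseteq Z$ be a smooth closed oriented surface homologous to $\Sigma$ in $Z$. Let $\tau$ be a regular value of a smooth function $\phi:M\to\R$. Then some component of $\{\phi\ge\tau\}$ or of $\{\phi\le\tau\}$ contains a copy of $\cS$.
\end{lemma}
\begin{proof}
Call these components \emph{pieces}, and suppose that none contains a copy of $\cS$. We assign an integer to each disc with boundary in a piece, and show that these integers cannot be consistent.

\medskip\noindent\textbf{Counting copies.}
Let $D:Z^3\to\R^3$ list the three distances of a triple. Let $\mathcal C$ be the set of triples $(x_0,x_1,x_2)$ with $D=(a,b,c)$ and $\det(x_0,x_1,x_2)>0$. It is compact by the choice of $Z$. Pull back a generator of $H^3(\R^3,\R^3\setminus\{(a,b,c)\})$ to $\{\det>0\}$. By excision this gives a class in $H^3(Z^3,Z^3\setminus\mathcal C)$. Write $\deg F$ for its value on a map $F$ from an oriented $3$-dimensional polytope to $Z^3$ whose boundary values avoid $\mathcal C$. This is the Brouwer degree of $D\circ F$ at $(a,b,c)$ on the set $\{\det F>0\}$. Since $H^3(Z^3)=0$, there is $\Omega\in H^2(Z^3\setminus\mathcal C)$ with $\deg F=\Omega(\partial F)$.

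Let $P$ be a piece. Describe a disc with boundary in $P$ as a family of loops $\gamma_t:[0,1]\to Z$, $0\le t\le1$, where $\gamma_0$ is constant and $\gamma_1$ lies in $P$. On the unit cube put
\[
F(t,s_1,s_2)=\bigl(\gamma_t(0),\gamma_t(s_1),\gamma_t(s_2)\bigr),
\qquad I(\gamma)=\deg F|_{s_1\le s_2}-\deg F|_{s_1\ge s_2}.
\]
On the boundary of either prism, two of the three points coincide or all three lie in $P$. So $I(\gamma)$ is defined, and it is invariant under free homotopies of discs with boundary in $P$.

\medskip\noindent\textbf{Additivity.}
Fix $o\in P$. We show that $I$ is a homomorphism on $\pi_2(Z,P,o)$. Let $\alpha_t,\beta_t$ be two families of loops based at $o$, and concatenate them. Cutting the cube at $s_1=1/2$ and $s_2=1/2$ gives
\[
I(\alpha\beta)=I(\alpha)+I(\beta)+J(\alpha,\beta)-J(\beta,\alpha),
\]
where $J(\alpha,\beta)$ is the degree of $(t,s_1,s_2)\mapsto(o,\alpha_t(s_1),\beta_t(s_2))$.

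For distinct $i,j\in\{0,1,2\}$, consider the torus in $P^3$, parametrized by $(s_1,s_2)$, with $\alpha_1(s_1)$ in coordinate $i$, with $\beta_1(s_2)$ in coordinate $j$, and with $o$ in the remaining coordinate. Let $m_{ij}$ be the value of $\Omega$ on it. In the boundary of the cube defining $J$, opposite side faces cancel and the face $t=0$ is constant. Hence $J(\alpha,\beta)=m_{12}$. Likewise $J(\beta,\alpha)=-m_{21}$, because exchanging the parameters reverses orientation.

Now let $\{i,j,k\}=\{0,1,2\}$. Put $\alpha_1(s_1)$ in both coordinates $i$ and $j$, and $\beta_1(s_2)$ in coordinate $k$. In $P^3$ this torus is homologous to the sum of the tori defining $m_{ik}$ and $m_{jk}$. As $Z$ is simply connected, it also contracts within $\{x_i=x_j\}$, which misses $\mathcal C$. So $m_{ik}+m_{jk}=0$, and similarly $m_{ki}+m_{kj}=0$. Therefore
\[
m_{12}=-m_{02}=m_{01}=-m_{21},
\]
and $I$ is additive. The action of $\pi_1(P,o)$ changes a disc by a free homotopy. By the relative Hurewicz theorem~\cite[Theorem~4.37]{Hat}, the quotient of $\pi_2(Z,P,o)$ by this action is $H_2(Z,P)$. Thus $I$ is a homomorphism on $H_2(Z,P)$.

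\medskip\noindent\textbf{The value on $\Sigma$.}
A disc with constant boundary can be moved freely in $Z$, so the value $I_0$ of $I$ on the class of $\Sigma$ does not depend on $P$. To compute it, fix $o\in\Sigma$ and a tangent vector at $o$. Rotate the tangent plane at $o$ about this vector through the angle $\pi t$. Let $\gamma_t$ be the circle that it cuts from $\Sigma$, traversed from $o$ at constant speed in the direction of the vector. This family represents $\pm[\Sigma]$.

Exactly two of these circles have radius equal to the circumradius of $\cS$. Each carries two solutions of $D\circ F=(a,b,c)$, one in each prism. These two solutions are mirror images and have opposite determinants. The half-turn about the line through $o$ and the origin preserves $D$ and $\det$, and acts on the cube by
\[
(t,s_1,s_2)\mapsto(1-t,1-s_1,1-s_2).
\]
It exchanges the two circles and the two prisms. Hence each prism contains exactly one point of $F^{-1}(\mathcal C)$. Near that point $D\circ F$ is injective, since the sides determine the circumradius and the arcs. So the degree on each prism is $\pm1$. The displayed map reverses orientation, so the two degrees are opposite, and $I_0=\pm2$.

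\medskip\noindent\textbf{Summing over the pieces.}
Orient each circle $L$ of $\{\phi=\tau\}$ and span it by a singular disc $\gamma^L$ in $Z$. Write $\partial P=\sum_L e_{P,L}L$. The cycle $P-\sum_Le_{P,L}\gamma^L$ is homologous in $Z$ to $n_P\Sigma$ for some integer $n_P$. Evaluating $I$ in $H_2(Z,P)$ gives
\[
n_PI_0=-\sum_Le_{P,L}\,I(\gamma^L).
\]
Each circle bounds two pieces with opposite signs. Summing over $P$ therefore gives $I_0\sum_Pn_P=0$. But the cycles add up to $M$, so $\sum_Pn_P=1$, a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
Fix a smooth probability density $\psi$ supported in the unit ball. For $0<\eps<1/4$, let $\psi_\eps(x)=\eps^{-3}\psi(x/\eps)$ and put
\[
f^\eps_v=\mathbf 1_{A_v}*\psi_\eps,\qquad \phi_\eps=\sum_v(f_v^\eps)^2.
\]
Then $\sum_vf_v^\eps=1$ and $\phi_\eps\le\max_vf^\eps_v\le\sqrt{\phi_\eps}$. The function $\phi_\eps$ is smooth, being the restriction to the diagonal of a smoothing of the indicator of $\{(x,y):h(x)=h(y)\}$. Almost every point $y$ is a Lebesgue density point of some $A_w$. For such $y$ and every unit neighbor $z$ of $y$, Definition~\ref{def:tree}(i) gives
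\begin{equation}\label{eq:sweep}
\sum_{v\in N[w]}f_v^\eps(z)\ \ge\ f_w^\eps(y)\longrightarrow1\qquad(\eps\to0).
\end{equation}
Define the compact set
\[
B_\eps=\{x\in Z:\ f_u^\eps(x)+f_v^\eps(x)\le0.99\text{ for every edge $uv$ of the tree}\}.
\]
Consider all Hausdorff limits of compact connected sets $K_n\subseteq B_{\eps_n}$ with $\eps_n\to0$. Let $B^*$ be the union of those limits that have more than one point.

\begin{claim}\label{cl:island}
Let $x\in B^*$ and $\eta>0$. There is a sphere with center within $\eta$ of $x$ and radius in $(1-\eta,1)$ which, apart from at most two points, lies in a monochromatic open set.
\end{claim}
\begin{poc}
Let $z\in B_\eps$. Within $\eps$ of $z$ there are two points with distinct non-adjacent colors $u,u'$. Points at distance at most $2$ have a common unit neighbor, so their colors are at distance at most $2$ in the tree. Hence $u,u'$ have a unique common neighbor $v(z)$, and all colors within distance $1$ of $z$ lie in $N[v(z)]$. It follows that $v(z)$ is independent of the choices, and that $v(z')=v(z)$ whenever $z'\in B_{\eps'}$ and $|z-z'|<1/2$.

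Let $K=\lim K_n$ be a limit as above that contains $x$ and has more than one point. Then $v(z)$ equals a single vertex $v$ for all $z\in K_n$ and all large $n$. Consider the open set
\[
O=\Bigl\{y:\ \min_{z\in K}|y-z|<1<\max_{z\in K}|y-z|\Bigr\},
\]
and let $y\in O$ be a density point of $A_w$. For large $n$, the connected set $K_n$ contains a unit neighbor $z_n$ of $y$. By~\eqref{eq:sweep}, the colors in $N[w]\cap N[v]$ have total weight tending to $1$ at $z_n$. If $w\ne v$, this intersection is contained in an edge, contrary to $z_n\in B_{\eps_n}$. So $h=v$ almost everywhere on $O$, and hence everywhere on $O$ by Definition~\ref{def:tree}(iii).

As $K$ is connected, it contains three distinct points $x_1,x_2,x_3$ arbitrarily near $x$. The equation $\sum_i|y-x_i|^2=3$ defines a sphere with the required center and radius. Each of its points lies in $O$, unless it is at distance $1$ from all three $x_i$. There are at most two such points.
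\end{poc}

If $c<2$, then $B^*=\emptyset$ by Claim~\ref{cl:island} and Proposition~\ref{prop:small}(2), and we put $U=\emptyset$. If $c\ge2$, apply the claim with $\eta=1/10$ to each point of a finite $\frac12$-net of $B^*$. We obtain finitely many open balls $U_j$ of radius less than $1$, whose union $U$ contains $B^*$. Choose a concentric closed shell $Z'\subseteq Z$ of positive thickness that avoids all their exceptional points. For small $\eps$, compactness gives
\begin{equation}\label{eq:seal}
\phi_\eps=1\quad\text{on every }Z'\cap\partial U_j.
\end{equation}

Since $B^*\subseteq U$, the diameters of the components of $B_\eps\setminus U$ tend to $0$ uniformly as $\eps\to0$. So for small $\eps$, no component of the compact set $Z'\cap(B_\eps\setminus U)$ meets both boundary spheres of $Z'$. This set therefore splits into disjoint compact parts $C_0$ and $C_1$, where $C_0$ misses the outer sphere and $C_1$ misses the inner one. Take a smooth function equal to $0$ on $C_0$ and the inner sphere, and to $1$ on $C_1$ and the outer sphere. Its level set in $Z'$ at a regular value in $(0,1)$ is a closed oriented surface $M_\eps$, homologous to $\Sigma$ and disjoint from $B_\eps\setminus U$.

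Apply Lemma~\ref{lem:surface} to $M_\eps$ and $\phi_\eps$, with a regular value $\tau\in(0.7,0.8)$. Let $P_\eps$ be a piece that contains a copy $(x_1^\eps,x_2^\eps,x_3^\eps)$ of $\cS$.

\medskip\noindent\textbf{Case A: $\phi_\eps\ge\tau$ on $P_\eps$ for some $\eps$.}
At each point of $P_\eps$ exactly one color has weight greater than $2/3$. By connectedness it is always the same color $v$. Translate the copy by $-s$, where $s$ is random with density $\psi_\eps$. With positive probability all three vertices land in $A_v$, a contradiction.

\medskip\noindent\textbf{Case B: $\phi_\eps\le\tau$ on $P_\eps$ for all small $\eps$.}
If $P_\eps$ met some $U_j$, it would lie inside $U_j$ by~\eqref{eq:seal}. This is impossible, because these balls are present only when $c\ge2$. So $P_\eps$ misses $U$, and hence misses $B_\eps$. All weights on $P_\eps$ are less than $0.9$. Thus at each point of $P_\eps$ there is an edge $uv$ with
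\[
f_u^\eps+f_v^\eps>0.99\qquad\text{and}\qquad f_u^\eps,\ f_v^\eps>0.09.
\]
This edge is unique and locally constant, so it is the same edge $e_\eps$ throughout $P_\eps$.

Along a sequence $\eps\to0$, the copies converge to a copy $(x_1,x_2,x_3)$. Let $O$ be the union of the open balls of radius $\frac12\min\{1,b-1\}$ about its vertices, and let $y\in O$ be a density point of $A_w$. Every vertex of $\cS$ lies on a side of length at least $b$. So for small $\eps$ in the sequence, $P_\eps$ has points both nearer and farther than $1$ from $y$, and hence contains a unit neighbor of $y$. By~\eqref{eq:sweep}, both ends of $e_\eps$ eventually lie in $N[w]$. A tree has no cycle of length three, so $w$ is an end of $e_\eps$ for all small $\eps$ in the sequence.

It follows that at most two colors occur at density points in $O$. By Definition~\ref{def:tree}(iii), at most two colors occur in $O$. Both ends of $e_\eps$ occur within $\eps$ of each $x_i^\eps$. So there are exactly two colors, and each $x_i$ is in the closure of both classes. This contradicts Lemma~\ref{lem:interface} and completes the proof.\qed

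\section{Tree colorings: Proof of Theorem~\ref{thm:tree}}\label{sec:tree}
\subsection{Notation and auxiliary results}
Let $G$ be the group generated by the translations of $\E^3$ and the rotations about the vertical axis. Suppose that $G$ acts by linear isometries on a real Hilbert space, with no continuity assumed. Write $U_x$ for the operator of translation by $x$. A vector is \emph{radial} if it is fixed by the rotations about the vertical axis.

For a linear subspace $V\subseteq\E^3$, let $P_V$ be the orthogonal projection onto the closed subspace of vectors $f$ for which $x\mapsto U_xf$ is continuous on $V$. This subspace is translation invariant, so $P_V$ commutes with all $U_x$. Hence $P_V$ preserves continuity along any other subspace $V'$, which gives $P_VP_{V'}=P_{V+V'}$. Let $W$ be the horizontal plane and put $P=P_{\E^3}$. The projection $P_W$ commutes with the rotations as well.

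The first lemma is a standard form of the de Leeuw--Glicksberg decomposition.

\begin{lemma}\label{lem:avg}
For every $f$ and $\eps>0$, some convex combination of the vectors $U_xf$ with $x\in V$ and $|x|<\eps$ is within $\eps$ of $P_Vf$.
\end{lemma}
\begin{proof}
Small translations in $V$ barely move $P_Vf$, so we may assume that $P_Vf=0$. Let $K_\eps$ be the closed convex hull of these vectors, and $f_\eps$ its element of least norm. For $g\in K_\eps$ we have $\|g-f_\eps\|^2\le\|g\|^2-\|f_\eps\|^2$. The norms $\|f_\eps\|$ are bounded and do not decrease as $\eps\downarrow0$, so $f_\eps$ converges to some $f_0$. For $x\in V$ with $|x|<\eps$ we have $U_xf_\eps\in K_{2\eps}$. The same inequality shows that $\|U_xf_\eps-f_{2\eps}\|\to0$, uniformly in such $x$. Thus $f_0$ is continuous along $V$, and $f_0=P_Vf_0=0$. So every $f_\eps$ is $0$.
\end{proof}

The next lemma is the rigidity theorem of~\cite[Theorem~2.3]{OAI}, in the form used in~\cite{KKV}. It is stated there for algebraic coordinates. We need arbitrary real coordinates, so we include a direct proof.

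\begin{lemma}\label{lem:rigid}
If $g$ is radial and $P_Wg=0$, then $\langle U_xg,g\rangle=0$ for every $x$ off the vertical axis.
\end{lemma}
\begin{proof}
Assume $\|g\|=1$. As $\ell$ ranges over the lines through the origin in $W$, the projections $P_\ell g$ are pairwise orthogonal and have equal norms. By Bessel's inequality they all vanish. Fix a horizontal unit vector $e$ and put $\varphi(s)=\langle U_{se}g,g\rangle$. Then $\varphi$ is even, and $\langle U_xg,g\rangle=\varphi(|x|)$ for $x\in W$.

Take a translation-invariant mean on all bounded functions on $\R/\mathbb Z$. For a bounded function $F$ on $\R$, let $\mathsf MF$ be the mean of its restriction to $[0,1)$. Shifting $F$ by at most $\eps$ changes $\mathsf MF$ by at most $2\eps\sup|F|$. We claim that
\begin{equation}\label{eq:weyl}
\mathsf M\,\varphi(p(t))=0\quad\text{for every non-constant real polynomial }p.
\end{equation}
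This follows by van der Corput's argument. For convex weights $w_j$ and shifts $|t_j|<\eps$,
\[
|\mathsf M\,\varphi(p(t))|\le2\eps+\Bigl(\mathsf M\,\Bigl\|\sum_jw_jU_{p(t+t_j)e}\,g\Bigr\|^2\Bigr)^{1/2}.
\]
If $p$ is linear, Lemma~\ref{lem:avg} makes the last term arbitrarily small. Otherwise take $n$ distinct shifts with equal weights. For $j\ne k$, the polynomial $p(t+t_j)-p(t+t_k)$ is non-constant and has smaller degree. By induction the last term equals $n^{-1/2}$. This proves~\eqref{eq:weyl}.

Let $s\neq0$ and $\theta\in\R$. Average $U_xg$ over the points $x=s(\cos2j\theta,\sin2j\theta,0)$ with $1\le j\le n$. The average has inner product $\varphi(s)$ with $g$, so Cauchy--Schwarz gives
\[
\varphi(s)^2\le\frac1{n^2}\sum_{j,k}\varphi\bigl(2s\sin((j-k)\theta)\bigr).
\]
This also holds for $s=0$. Square it, use convexity, and apply the same inequality to each term:
\[
\varphi(s)^4\le\frac1{n^4}\sum_{j,k,j',k'}\varphi\bigl(4s\sin((j-k)\theta)\sin((j'-k')\theta)\bigr).
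\]
For nonzero integers $m,m'$, the function
\[
2\sin(m\theta)\sin(m'\theta)=\cos((m-m')\theta)-\cos((m+m')\theta)
\]
is a non-constant polynomial in $t=\cos\theta$. Applying $\mathsf M$ and~\eqref{eq:weyl} removes all terms except those with $j=k$ or $j'=k'$. So $\varphi(s)^4\le2/n$ for every $n$, and $\varphi(s)=0$.

This proves the lemma for horizontal $x$. In general write $x=u-v$, with $u\ne0$ horizontal and $v$ vertical, and put $g'=U_vg$. The horizontal case applies to $g$, $g'$ and $g+g'$, so $\langle U_ug,g'\rangle+\langle U_ug',g\rangle=0$. A half-turn about the vertical axis shows that the two terms are equal. Hence $\langle U_xg,g\rangle=\langle U_ug,g'\rangle=0$.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $g$ be radial, and let $\alpha$ be a circular arc whose tangent at an interior point $z$ is not horizontal. Then $U_zPg$ lies in the closed convex hull of $\{U_yg:y\in\alpha\}$.
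\end{lemma}
\begin{proof}
Write $g=g_1+g_2$ with $g_2=P_Wg$. Let $e_3$ be the vertical unit vector. Near $z$, parametrize $\alpha$ as $z(t)=z+te_3+u(t)$, where $u(t)\in W$ tends to $0$ with $t$. By Lemma~\ref{lem:avg}, some average of the vectors $U_{te_3}g_2$ over small $t$ approximates $P_{\R e_3}g_2=Pg$. Convolve its weights with the uniform distribution on $n$ small numbers. The approximation persists, and now all weights are at most $1/n$.

Since $g_2$ is continuous along $W$, the corresponding average of $U_{z(t)}g_2$ approximates $U_zPg$. A vertical line meets $\alpha$ at most twice, so by Lemma~\ref{lem:rigid} each $U_{z(t)}g_1$ is orthogonal to all but at most one of the others. Their average thus has squared norm at most $2\|g_1\|^2/n$.
\end{proof}

\subsection{Passing to a measurable coloring}
``Almost every copy'' refers to Haar measure on the group of rigid motions.

\begin{prop}\label{prop:meas}
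Under the hypothesis of Theorem~\ref{thm:tree}, there is a Borel coloring $\chi$ of $\E^3$ with countably many colors in which almost no copy of $\cS$ is monochromatic and almost no copy of $\cT$ is rainbow.
\end{prop}
\begin{proof}
Let $\Lambda=\{0,1\}^{\mathbb N}$. Give the original color classes independent uniform labels in $\Lambda$. This defines a Radon probability measure on $\Lambda^{\E^3}$ such that, for every $n$:
\begin{itemize}
\item on each copy of $\cS$, the three prefixes of length $n$ agree with probability at most $2^{-n}$;
\item on each copy of $\cT$, they are pairwise distinct with probability $0$.
\end{itemize}
The measures with these properties form a compact convex $G$-invariant set. Apply the Markov--Kakutani theorem to the translations and then to the rotations. We obtain a $G$-invariant measure $\mu$ in this set, and we work in $L^2(\mu)$.

For a binary word $w$, let $g_w$ be the indicator that the label of the origin begins with $w$. It is radial, and $0\le Pg_w\le1$ by Lemma~\ref{lem:avg}. Each property above says that
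\begin{equation}\label{eq:tri}
\sum_{(w_1,w_2,w_3)\in\mathcal W}\int U_xg_{w_1}\cdot U_yg_{w_2}\cdot U_zg_{w_3}\,d\mu\le\beta
\end{equation}
for all copies $(x,y,z)$ of a fixed triangle. Here $\mathcal W$ is a set of triples of words of length $n$, and $\beta$ is $2^{-n}$ or $0$.

Consider only copies whose planes are not vertical. They form an open set of full measure. Rotating $z$ slightly about $xy$ traces an arc with non-horizontal tangent. Apply Lemma~\ref{lem:arc} to the vector $(g_w)_w$ in the direct sum of $2^n$ copies of $L^2(\mu)$. It shows that~\eqref{eq:tri} remains true, for all these copies, with $g_{w_3}$ replaced by $Pg_{w_3}$. Repeating the argument at $y$ and then at $x$ replaces the other two factors as well.

The maps $x\mapsto U_xPg_w$ are continuous, so they have jointly measurable versions $F_w(x,\xi)$, where $\xi\in\Lambda^{\E^3}$. For almost every $(x,\xi)$, the numbers $F_w(x,\xi)$ are the masses of the cylinder sets under a probability measure $\nu_{x}$ on $\Lambda$. Let $n\to\infty$ in the inequalities, and fix a typical $\xi$ by Fubini's theorem. We obtain a Borel family $(\nu_x)$ with the following property. If labels are sampled \emph{independently} from the measures at the three vertices, then almost every copy of $\cS$ is monochromatic with probability $0$, and almost every copy of $\cT$ is rainbow with probability $0$.

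Let $\Lambda_0$ be the countable set of atoms of $\int\nu_x\,e^{-|x|^2}dx$. For almost every $(y,y')\in\E^3\times\E^3$, the measures $\nu_y,\nu_{y'}$ share no atom outside $\Lambda_0$. The same holds for almost every pair at any fixed positive distance. Indeed, if $u,u'$ are independent and uniform on a sphere about the origin, then $u-u'$ has a density. So for almost every $x$, no label outside $\Lambda_0$ is an atom of $\nu_{x+u}$ for a set of $u$ of positive measure. It remains to note that $\nu_x$ has only countably many atoms.

Enumerate $\Lambda_0$, and let $\chi(x)$ be its first element that is an atom of $\nu_x$. If there is none, color $x$ by the cell containing it in a fixed grid whose cells are too small to contain $\cS$. Whenever a copy of $\cS$ is monochromatic under $\chi$, its sampled labels agree with positive probability. For almost every copy of $\cT$ that is rainbow under $\chi$, the sampled labels are distinct with positive probability, by the previous paragraph. So both sets of copies are null.
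\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:tree}}
Scale so that $d=1$, and let the sides of $\cT$ be $1,p,q$. Take $\chi$ from Proposition~\ref{prop:meas}. Continuity of translation in $L^1_{\mathrm{loc}}$ gives the following principle.
\begin{itemize}
\item[(C)] Fix a measurable coloring with countably many colors, and any condition on $k$-tuples of colors. The tuples $(x_1,\dots,x_k)$ for which almost every translate satisfies the condition form a closed set.
\end{itemize}
In particular, for \emph{every} copy of $\cT$, almost no translate is rainbow under $\chi$.

Let $\Phi$ be the group generated by symbols $[i,j]$ for colors $i,j$, subject to $[i,i]=1$ and $[j,i]=[i,j]^{-1}$. It is free, with one generator for each unordered pair of distinct colors. For points $x,y$, let $\omega(x,y)$ be the function
\[
s\longmapsto[\chi(x+s),\chi(y+s)].
\]
We view it as an element of the torsion-free group of measurable maps $\E^3\to\Phi$ modulo null sets. Then $\omega(y,x)=\omega(x,y)^{-1}$. Since $[i,j][j,k]=[i,k]$ unless $i,j,k$ are distinct,
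\begin{equation}\label{eq:cocycle}
\omega(x,y)\,\omega(y,z)=\omega(x,z)\quad\text{whenever $\{x,y,z\}$ is a copy of $\cT$}.
\end{equation}

The next claim combines the five-point configuration of~\cite{Fang} with irrational rotations. A similar density argument for rhombi appears in the work of Glazyrin and Pak~\cite{GP}.

\begin{claim}\label{cl:rhombus}
There is $d_0\in(0,1)$ such that, for $|x-y|<d_0$, the element $\delta(x,y)=\omega(x,z)\omega(z,y)$ is the same for all points $z$ at distance $1$ from both $x$ and $y$.
\end{claim}
\begin{poc}
The case $x=y$ is trivial. For small $\lambda=|x-y|^2/4>0$, define $\theta\in(0,\pi)$ by
\[
\cos\theta=\frac{1+p^2-q^2-2\lambda}{2\sqrt{(1-\lambda)(p^2-\lambda)}}.
\]
Let $z'$ be the rotation of $z$ through $2\theta$ about the line $xy$. In the bisector plane of $xy$, at angle $\theta$ from both $z$ and $z'$, there is a point $n$ at distance $p$ from $x,y$ and at distance $q$ from $z,z'$. The triangles $xzn$, $yzn$, $xz'n$, $yz'n$ are copies of $\cT$. By~\eqref{eq:cocycle},
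\[
\omega(x,z)\omega(z,y)=\omega(x,n)\omega(n,y)=\omega(x,z')\omega(z',y).
\]
The rational function $\cos^2\theta$ of $\lambda$ is less than $1$ at $0$ and tends to $1$ at infinity, so it is not constant. Hence $\theta/\pi$ is irrational for a dense set of small $\lambda$. For these $\lambda$, repeated rotation proves the desired identity for a dense set of pairs $z,z'$. Principle (C) extends it to all pairs and all small $\lambda$.
\end{poc}

\begin{claim}\label{cl:path}
The product of $\omega$ along a path with steps of length $1$ depends only on its endpoints.
\end{claim}
\begin{poc}
The identity $\delta(x,y)\delta(y,w)=\delta(x,w)$ is immediate if $x,y,w$ are within $d_0$ of each other and lie on a common unit sphere. Now let $x,y,w$ be any triple of diameter less than $d_0/10$. Choose $v$ at distance $d_0/2$ from $x$, in a direction normal to a plane containing the triple. Together with any two distinct points of the triple, $v$ forms a triangle of circumradius less than $1$. So $\delta(x,y)=\delta(x,v)\delta(y,v)^{-1}$, and likewise for the other pairs. The identity therefore holds for all such triples.

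Define $H(x)$ as the product of $\delta$ along a fine subdivision of the segment from $0$ to $x$. Subdividing the triangle $0xy$ into small triangles shows that $\delta(x,y)=H(x)^{-1}H(y)$ for nearby $x,y$.

For $|x-z|=1$, consider $H(x)\omega(x,z)H(z)^{-1}$. By Claim~\ref{cl:rhombus}, it does not change when $x$ moves slightly on the unit sphere about $z$. So it equals some $k(z)$ that is independent of $x$. Exchanging $x$ and $z$ gives $k(x)=k(z)^{-1}$. Going around a unit equilateral triangle gives $k(z)=k(z)^{-1}$, so $k(z)=1$. Thus $\omega(x,z)=H(x)^{-1}H(z)$, and the claim follows.
\end{poc}

For each $x$ choose, in a Borel way, a path $0=x_0,\dots,x_m=x$ with steps of length $1$. Put
\[
h_s(x)=[\chi(x_0+s),\chi(x_1+s)]\cdots[\chi(x_{m-1}+s),\chi(x_m+s)]\in\Phi.
\]
By Claim~\ref{cl:path} and Fubini's theorem, we can fix $s$ such that, for almost every pair $x,y$ at distance $1$, the elements $h_s(x),h_s(y)$ are equal or adjacent in the Cayley tree of $\Phi$. Let $[i,j]$ act on the colors, on the right, by transposing $i$ and $j$. Then $h_s(x)$ sends $\chi(s)$ to $\chi(x+s)$. So $h_s(x)$ determines $\chi(x+s)$, and almost no copy of $\cS$ is monochromatic under $h_s$. By (C), these two statements hold for almost every translate of every pair at distance $1$ and of every copy of $\cS$, respectively.

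It remains to remove the null exceptions. Fix an ultrafilter on $\E^3$ containing all measurable sets of density $1$ at the origin. Let $h(x)$ be the class of the map $u\mapsto h_s(x+u)$ in the corresponding ultrapower of the Cayley tree. This ultrapower is a graph without cycles that contains the Cayley tree. By the previous paragraph, any two points at distance $1$ have equal or adjacent values under $h$, and no copy of $\cS$ is monochromatic. In particular, the values of $h$ lie in one component, which is a tree.

At every density point of $h_s^{-1}(v)$ we have $h=v$, so $h=h_s$ almost everywhere. This gives Definition~\ref{def:tree}(ii). If $h_s$ takes values in a finite set almost everywhere near $x$, then the ultrafilter selects one of these values as $h(x)$. This gives (iii) and completes the proof.\qed

\section{Concluding remarks}
Theorem~\ref{thm:main} determines the least dimension that serves all pairs of triangles. In this dimension neither triangle can be replaced by an arbitrary tetrahedron. Thin parallel slabs with distinct colors avoid a given monochromatic tetrahedron and all sufficiently small rainbow triangles. Thin hexagonal columns with distinct colors avoid a given monochromatic triangle and all sufficiently small rainbow four-point sets.

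Since the theorem allows infinitely many colors, compactness of the space of equivalence relations gives a finite witness. For each $\cS$ and $\cT$, there is one finite subset of $\E^3$ in which every coloring has a monochromatic copy of $\cS$ or a rainbow copy of $\cT$. Our proof gives no bound on its size.

The proof repeatedly rotates one vertex while fixing the others. For this reason it does not cover collinear triples, and it does not improve the rectangle theorem of~\cite{Fang}. It would be interesting to know whether Theorem~\ref{thm:main} remains true when $\cS$ or $\cT$ is collinear.

\begin{thebibliography}{99}
\bibitem{CX} X.~Cheng and Z.~Xu. Euclidean Gallai--Ramsey for various configurations. arXiv:2305.18218.
\bibitem{Dav} J.~Davies. Measurable obstructions for unmeasurable colourings. arXiv:2610.12301.
\bibitem{EGMRSS} P.~Erd\H{o}s, R.~L.~Graham, P.~Montgomery, B.~L.~Rothschild, J.~Spencer and E.~G.~Straus. Euclidean Ramsey theorems I. \emph{J. Combin. Theory Ser. A}, 14:341--363, 1973.
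\bibitem{Fang} Y.~Fang, G.~Ge, Y.~Shu, Q.~Xu, Z.~Xu and D.~Yang. Canonical Ramsey: triangles, rectangles and beyond. arXiv:2510.11638.
\bibitem{Floyd} E.~E.~Floyd. Real-valued mappings of spheres. \emph{Proc. Amer. Math. Soc.}, 6:957--959, 1955.
\bibitem{GSXY} G.~Ge, Y.~Shu, Z.~Xu and W.~Yu. All simplices exhibit canonical Ramsey property. arXiv:2607.11782.
\bibitem{GST} P.~Geh\'er, A.~Sagdeev and G.~T\'oth. Canonical theorems in geometric Ramsey theory. \emph{Combinatorial Theory}, 5, 2025. arXiv:2404.11454.
\bibitem{GP} A.~Glazyrin and I.~Pak. Domes over curves. \emph{Int. Math. Res. Not.}, 2022.
\bibitem{Hat} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.
\bibitem{KKV} M.~Koshelev, A.~Kupavskii and V.~Voronov. Ordinary and measurable colorings of Euclidean three-space. arXiv:2610.18907.
\bibitem{MOW} Y.~Mao, K.~Ozeki and Z.~Wang. Euclidean Gallai--Ramsey theory. arXiv:2209.13247.
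\bibitem{OAI} OpenAI. Preprint on the chromatic number of the plane, 2026. Cited as quoted in~\cite{KKV}.
\bibitem{RS} T.~Rauch-M\"uller and A.~Sagdeev. Monochromatic or rainbow triangles in the triangular lattice. arXiv:2611.13066.
\bibitem{Sag} A.~Sagdeev. Ramsey sets are canonically Ramsey. arXiv:2611.20270.
\end{thebibliography}

\end{document}
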